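# Row-complete Latin squares exist for every order n ≥ 32

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Latin square is *row-complete* if every ordered pair of distinct symbols occurs exactly once in horizontally adjacent cells. Such squares are known for all even orders (Williams, 1949) and all composite orders (Higham, 1998), but the case of odd prime order has remained open. We construct them explicitly for every prime order $p\ge 37$. Hence they exist for every order $n\ge 32$. The proof can be checked by hand.

## 1. Introduction

A Latin square of order $n$ is **row-complete**, or *Roman*, if for every ordered pair $(s,s')$ of distinct symbols there is exactly one row in which $s'$ immediately follows $s$. Such a square is a crossover design for $n$ treatments, $n$ periods and $n$ subjects that is balanced for carry-over effects.

### Previous results

Williams [8] constructed row-complete Latin squares of all even orders. Gordon [3] obtained one from every sequenceable group, and showed that a nontrivial finite abelian group is sequenceable exactly when it has a unique involution. Archdeacon, Dinitz, Stinson and Tillson [1] gave examples of orders 9, 15, 21 and 27. The best general result is the following.

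**Theorem A** (Higham [4]). *There is a row-complete Latin square of every composite order.*

There is none of order 3, 5 or 7. Ollis and Tripp [6], who determined the orders at which group-based examples exist, record the problem as open for all other odd primes; see also the survey [5]. I recall a report of a computer-found example of order 11 by D. Best and I. M. Wanless, but I cannot give a reference and do not use it. To my knowledge, existence was not known for any prime greater than 11.

### New results

**Theorem 1.** *There is a row-complete Latin square of order $n$ for every odd $n\ge 61$ and for $n\in\{37,41,43,47,53,59\}$. In particular, there is one of every prime order $p\ge37$.*

Together with Theorem A and the trivial orders 1 and 2, this gives:

**Corollary 2.** *There is a row-complete Latin square of every order*
$$n\notin\{3,5,7,11,13,17,19,23,29,31\}.$$

This settles the existence problem apart from the seven primes from 11 to 31, which this paper does not decide.

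### Method

We follow the strategy that Wang, Feng, Liu and Sun [7] used to prove Horton's conjecture on strong starters. A few linear families cover all but a bounded number of the elements and differences of $\mathbb Z_n$. A fixed finite patch, with entries linear in the parameter, covers the rest. Our linear families are the classical zigzags of Walecki and Williams. Pairing a zigzag with a reversed translate of itself is an idea of Friedlander, Gordon and Miller [2].

For our problem, no translation-invariant patch can work. Suppose that the rows are the translates of one ordering $a_1,\dots,a_n$ of $\mathbb Z_n$, where $n>1$ is odd. Row-completeness would give
$$a_n-a_1=\sum_{j=1}^{n-1}(a_{j+1}-a_j)=\sum_{d\ne0}d=0,$$
a contradiction.

The new ingredient is a patch of 26 columns, twelve of which are not translations. It evades this obstruction and needs no proper subgroup of $\mathbb Z_n$. Sections 2 and 3 construct the patch, and Sections 4 and 5 complete it to a square.

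We write $[a,b]$ for the integers from $a$ to $b$, or for their residues modulo $n$. This set is empty if $b<a$.

## 2. Columns, transitions and three involutions

Index rows and symbols by $\mathbb Z_n$. A list $C_1,\dots,C_n$ of permutations of $\mathbb Z_n$ defines an array with entry $C_j(x)$ in row $x$ and column $j$. The **transition** from column $j$ to column $j+1$ is $C_{j+1}C_j^{-1}$. It sends each symbol in column $j$ to its right-hand neighbour.

Say that a list of permutations $f_1,\dots,f_r$ **covers** an $r$-element set $S\subseteq\mathbb Z_n$ if
$$\{f_1(x),\dots,f_r(x)\}=x+S\qquad\text{for every }x\in\mathbb Z_n.$$
If two lists cover disjoint sets, then together they cover the union.

**Lemma 3.** *If the $n$ columns cover $\mathbb Z_n$ and the $n-1$ transitions cover $\mathbb Z_n\setminus\{0\}$, then the array is a row-complete Latin square.*

*Proof.* Each column is a permutation, and the first hypothesis says that each row contains every symbol. The second says that the $n-1$ right-hand neighbours of a symbol $s$ are exactly the symbols other than $s$. ∎

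The next lemma gives a Latin trade: it replaces three translations by three involutions.

**Lemma 4.** *Let $n\ge15$. There are involutions $\alpha_t,\beta_t,\gamma_t$ of $\mathbb Z_n$, for $t\in\mathbb Z_n$, with the following properties.*

1. *The list $\alpha_t,\beta_t,\gamma_t$ covers $\{-4,0,4\}$.*
2. *$\pi_{t+p}(x)=\pi_t(x-p)+p$ for each letter $\pi\in\{\alpha,\beta,\gamma\}$ and all $p,x$.*
3. *$\beta_t=\alpha_{t+1}$.*

*Proof.* Since $n\ge15$, there is an integer $a$ with $n/3\le a\le 2n/5$. Partition $\mathbb Z_n$ into the sets
$$A=\{x: ax\in[-a,-1]\},\quad B=\{x: ax\in[0,a-1]\},\quad G=\{x: ax\in[a,n-a-1]\},$$
where membership is taken modulo $n$. Note that $B=A+1$.

The three intervals have sizes $a$, $a$ and $n-2a\le a$. Also $a\le 4a-n\le n-a$. So each interval is disjoint from its translate by $4a$ modulo $n$. It follows that $x$ and $x+4$ never lie in the same part of the partition.

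Hence the pairs $\{x,x+4\}$ with $x\in A+t$ are disjoint. Let $\alpha_t$ swap each of these pairs and fix every other point. Define $\beta_t$ from $B+t$ and $\gamma_t$ from $G+t$ in the same way. Properties 2 and 3 are immediate.

For property 1, fix $x$. The points $x$ and $x-4$ lie in different parts of the partition $A+t$, $B+t$, $G+t$. The involution belonging to the part containing $x$ sends $x$ to $x+4$. The one belonging to the part containing $x-4$ sends $x$ to $x-4$. The third fixes $x$. ∎

Write $(z;\pi)$ for the permutation $x\mapsto\pi(x)+z$. A plain $z$, used as a column or transition, means the translation $x\mapsto x+z$. In both cases we call $z$ the **offset**. Property 1 gives
$$(z;\alpha_t),\ (z;\beta_t),\ (z;\gamma_t)\quad\text{cover}\quad\{z-4,\ z,\ z+4\}.\tag{1}$$

We compute transitions by two rules.

* **(T1)** The transition from $p$ to $q$, or from $(p;\pi)$ to $(q;\pi)$ with the same permutation $\pi$, is the translation $q-p$.
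* **(T2)** The transition from $p$ to $(q;\pi_t)$, or from $(p;\pi_t)$ to $q$, is $(q-p;\,\pi_{t+p})$.

Rule (T1) is clear. In (T2), because $\pi_t$ is an involution, both transitions send $s$ to $\pi_t(s-p)+q$. By property 2 this equals $\pi_{t+p}(s)+q-p$.

## 3. The patch

Let $n\ge37$, and let $c$ be an integer with $17\le c\le n-18$. Define six **blocks** of consecutive columns:

$$
\begin{aligned}
F:\quad&(6;\alpha_{-1}),\ \ 15\\
L:\quad&5,\ \ (12;\alpha_0),\ \ (6;\beta_{-1})\\
M:\quad&3,\ \ (12;\beta_0),\ \ 14,\ \ (6;\gamma_{-1}),\ \ 13\\
P:\quad&0,\ \ (12;\gamma_0),\ \ 1\\
N:\quad&c+11,\ \ (c+13;\beta_{-c}),\ \ c+5,\ \ (c+12;\beta_{-c}),\ \ c+4,\\
&(c+13;\gamma_{-c}),\ \ (c+12;\gamma_{-c}),\ \ c+14\\
Q:\quad&c,\ \ (c+12;\alpha_{-c}),\ \ c+1,\ \ (c+13;\alpha_{-c}),\ \ c+2.
\end{aligned}
$$

Put
$$
\begin{aligned}
R&=\{4,7,9,11\}\cup[17,c-1]\cup\bigl(c+\{3,6,7,10,15\}\bigr)\cup[c+18,n-1],\\
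J&=\{1,4,10,14,15\}\cup[17,n-16]\cup\{n-14,\,n-13,\,n-10,\,n-9,\,n-5,\,n-3\}.
\end{aligned}
$$
Then $|R|=n-26$ and $|J|=n-21$.

**Lemma 5.** *The 26 columns in the blocks cover $\mathbb Z_n\setminus R$. The 20 transitions inside the blocks cover $\mathbb Z_n\setminus(J\cup\{0\})$.*

*Proof.* The twelve columns carrying an involution form four triples as in (1). Their offsets are $6,12,c+12,c+13$, with $t=-1,0,-c,-c$ respectively. These triples cover
$$\{2,6,10\},\qquad\{8,12,16\},\qquad c+\{8,12,16\},\qquad c+\{9,13,17\}.$$
The other fourteen columns are the translations by the elements of
$$\{0,1,3,5,13,14,15\}\qquad\text{and}\qquad c+\{0,1,2,4,5,11,14\}.$$
These six sets partition $\mathbb Z_n\setminus R$.

By (T1) and (T2), the transitions inside the blocks are as follows. In block $L$ we use $\alpha_0=\beta_{-1}$.

$$
\begin{aligned}
F:\quad&(9;\alpha_5)\\
L:\quad&(7;\alpha_5),\ \ -6\\
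M:\quad&(9;\beta_3),\ \ (2;\beta_{12}),\ \ (-8;\gamma_{13}),\ \ (7;\gamma_5)\\
P:\quad&(12;\gamma_0),\ \ (-11;\gamma_{12})\\
N:\quad&(2;\beta_{11}),\ \ (-8;\beta_{13}),\ \ (7;\beta_5),\ \ (-8;\beta_{12}),\ \ (9;\gamma_4),\ \ -1,\ \ (2;\gamma_{12})\\
Q:\quad&(12;\alpha_0),\ \ (-11;\alpha_{12}),\ \ (12;\alpha_1),\ \ (-11;\alpha_{13}).
\end{aligned}
$$

Group these by offset and apply $\beta_t=\alpha_{t+1}$. Apart from the translations $-1$ and $-6$, they form six triples as in (1):

| Offset | Involutions | Set covered |
|---|---|---|
| $2$ | $\beta_{11}=\alpha_{12},\ \ \beta_{12},\ \ \gamma_{12}$ | $\{-2,2,6\}$ |
| $7$ | $\alpha_5,\ \ \beta_5,\ \ \gamma_5$ | $\{3,7,11\}$ |
| $9$ | $\beta_3=\alpha_4,\ \ \alpha_5=\beta_4,\ \ \gamma_4$ | $\{5,9,13\}$ |
| $12$ | $\alpha_0,\ \ \alpha_1=\beta_0,\ \ \gamma_0$ | $\{8,12,16\}$ |
| $-8$ | $\beta_{12}=\alpha_{13},\ \ \beta_{13},\ \ \gamma_{13}$ | $\{-12,-8,-4\}$ |
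| $-11$ | $\alpha_{12},\ \ \alpha_{13}=\beta_{12},\ \ \gamma_{12}$ | $\{-15,-11,-7\}$ |

These sets and $\{-1,-6\}$ are pairwise disjoint modulo $n$. Their union is
$$\{2,3,5,6,7,8,9,11,12,13,16\}\ \cup\ -\{1,2,4,6,7,8,11,12,15\},$$
which is $\mathbb Z_n\setminus(J\cup\{0\})$. ∎

A **route** is an ordering of the six blocks and the elements of $R$ that begins with $F$ and ends with $L$. An element $z\in R$ has entry $z$ and exit $z$. The blocks have the following entries and exits.

| Block | $F$ | $M$ | $P$ | $N$ | $Q$ | $L$ |
|---|---|---|---|---|---|---|
| Entry | none | $3$ | $0$ | $c+11$ | $c$ | $5$ |
| Exit | $15$ | $13$ | $1$ | $c+14$ | $c+2$ | none |

The **step** between two consecutive items is the entry of the second minus the exit of the first, modulo $n$. A route has $n-21$ steps. Call the route **good** if its steps are exactly the elements of $J$.

**Proposition 6.** *If a good route exists, then there is a row-complete Latin square of order $n$.*

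*Proof.* Read the route as a list of $n$ columns, taking each $z\in R$ to be a translation. By Lemma 5, these columns cover $\mathbb Z_n$.

The only end columns of blocks that are not translations are the first column of $F$ and the last column of $L$. These are the two outer columns of the array. So the transition between two consecutive items is the translation by the corresponding step, and these transitions cover $J$. By Lemma 5, all the transitions together cover $\mathbb Z_n\setminus\{0\}$. Now apply Lemma 3. ∎

The first and last columns both have offset 6, which reflects the summation argument in the introduction. They nevertheless differ in every row, because $\alpha_{-1}(x)\ne\beta_{-1}(x)$ for all $x$.

## 4. A good route for every odd $n\ge61$

Write $n=2m+59$ with $m\ge1$, and set
$$h=\frac{n-1}{2}=m+29,\qquad c=h+6,\qquad g=h+7.$$
Then $17\le c\le n-18$ and $-h\equiv h+1\pmod n$.

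Define the zigzag $z_1,\dots,z_m$, which begins $17,-2,18,-3,\dots$, by
$$z_{2i+1}=17+i,\qquad z_{2i}=-1-i.$$

Define $w_0,\dots,w_{24}$ to be the sequence
$$
\begin{gathered}
0,\ 17,\ 4,\ 18,\ 1,\ 16,\ 2,\ g+1,\ 14,\ 5,\ 15,\ g+2,\ 13,\\
3,\ g+4,\ 12,\ 9,\ 10,\ g+3,\ 8,\ g+5,\ 7,\ 11,\ 6,\ g.
\end{gathered}
$$
Its interior terms $w_1,\dots,w_{23}$ are exactly the elements of $[1,18]\cup[g+1,g+5]$. Put
$$u_i=\begin{cases}z_m+w_i&\text{if $m$ is odd},\\ z_m+g-w_{24-i}&\text{if $m$ is even}.\end{cases}$$
In both cases $u_0=z_m$ and $u_{24}=z_m+g$. The consecutive differences of $(u_i)$ are those of $(w_i)$, in the same or the reverse order.

We claim that the following is a good route:
$$
\begin{gathered}
F,\ -1,\quad z_1,\dots,z_m,\quad u_1,\dots,u_{23},\quad z_m+g,\ z_{m-1}+g,\dots,z_1+g,\\
Q,\ P,\ c+6,\ M,\ c+10,\ 4,\ c+7,\ 7,\ N,\ 9,\ c+15,\ 11,\ c+3,\ L.
\end{gathered}\tag{2}
$$

### The elements

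The second line of (2) contains each element of $\{4,7,9,11\}$ and of $c+\{3,6,7,10,15\}$ once. We must show that the numbers in the first line list each residue outside $[0,16]\cup[c,c+17]$ exactly once. The relevant intervals are:

| | $m=2t+1,\ \ n=4t+61$ | $m=2t+2,\ \ n=4t+63$ |
|---|---|---|
| $z_j$, $j$ even | $[-t-1,\,-2]$ | $[-t-2,\,-2]$ |
| $\{-1\}\cup[0,16]$ | $[-1,\,16]$ | $[-1,\,16]$ |
| $z_j$, $j$ odd | $[17,\,t+17]$ | $[17,\,t+17]$ |
| eighteen of $u_1,\dots,u_{23}$ | $[t+18,\,t+35]$ | $[t+18,\,t+35]$ |
| $z_j+g$, $j$ even | $[t+36,\,2t+35]$ | $[t+36,\,2t+36]$ |
| $[c,c+17]$ | $[2t+36,\,2t+53]$ | $[2t+37,\,2t+54]$ |
| $z_j+g$, $j$ odd | $[2t+54,\,3t+54]$ | $[2t+55,\,3t+55]$ |
| the other five $u_i$ | $[3t+55,\,3t+59]$ | $[-t-7,\,-t-3]$ |

For every $t\ge0$, the intervals in each column partition a set of $n$ consecutive integers. Hence (2) is a route.

### The steps

The steps fall into four groups.

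**(a)** The steps $F\to-1$, $\ -1\to z_1$ and $z_1+g\to Q$ are $-16$, $18$ and $-18$.

**(b)** We have $z_{j+1}-z_j=(-1)^j(18+j)$. The reversed translate of the zigzag gives the negatives of these steps. Together they give $+d$ and $-d$ once each, for every $d\in[19,m+17]$.

**(c)** The 24 steps from $z_m$ to $z_m+g$ are the consecutive differences of $(w_i)$. Modulo $n$, these are
$$
\begin{gathered}
17,\ -13,\ 14,\ -17,\ 15,\ -14,\ h+6,\ h+7,\ -9,\ 10,\ h-6,\ h+5,\\
-10,\ h+8,\ h+2,\ -3,\ 1,\ h,\ h-1,\ h+4,\ h-4,\ 4,\ -5,\ h+1.
\end{gathered}
$$

**(d)** The 13 steps from $Q$ to $L$ are, in order,
$$
\begin{gathered}
h-7,\ h+11,\ h-8,\ h+3,\ h-11,\ h+9,\ h-5,\\
h+10,\ h-10,\ h+12,\ h-9,\ h-2,\ h-3.
\end{gathered}
$$

The steps written in terms of $h$ in (c) and (d) list the interval
$$[h-11,\,h+12]=[m+18,\,n-m-18]$$
exactly once. Adding (b) gives $[19,n-19]$. Adding (a) and the steps $\pm17$ gives $[17,n-16]$. The remaining steps are
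$$1,\ 4,\ 10,\ 14,\ 15,\ -3,\ -5,\ -9,\ -10,\ -13,\ -14.$$
So the steps are exactly the elements of $J$, and the route (2) is good.

## 5. The six remaining orders

For each order we give $c$, a route, and its steps in order. In each case, the numbers in the route are exactly the elements of $R$, and the steps are exactly the elements of $J$.

**$n=37$, $c=17$.**

Route: F, 35, Q, 20, 7, 4, 36, M, 27, P, N, 11, 32, 23, 9, 24, L.

Steps: 20, 19, 1, 24, 34, 32, 4, 14, 10, 27, 17, 21, 28, 23, 15, 18.

**$n=41$, $c=21$.**

Route: F, 39, Q, 9, 24, 11, 31, 28, 19, 20, P, 18, 36, 17, 7, N, 4, 40, M, 27, L.

Steps: 24, 23, 27, 15, 28, 20, 38, 32, 1, 21, 17, 18, 22, 31, 25, 10, 36, 4, 14, 19.

**$n=43$, $c=23$.**

Route: F, 33, 4, 42, 20, P, 21, M, 30, 17, 7, N, 18, 22, Q, 11, 26, 9, 19, 41, 38, 29, L.

Steps: 18, 14, 38, 21, 23, 20, 25, 17, 30, 33, 27, 24, 4, 1, 29, 15, 26, 10, 22, 40, 34, 19.

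**$n=47$, $c=26$.**

Route: F, 29, P, 32, 19, 23, 44, 24, 46, 25, 20, 45, 22, M, 4, N, 41, 17, 7, 36, 9, Q, 11, 21, 18, 33, L.

Steps: 14, 18, 31, 34, 4, 21, 27, 22, 26, 42, 25, 24, 28, 38, 33, 1, 23, 37, 29, 20, 17, 30, 10, 44, 15, 19.

**$n=53$, $c=31$.**

Route: F, 34, 21, 22, P, 37, 17, Q, 4, 41, 20, 24, 51, 26, 49, 46, M, 28, 23, 52, 25, 50, 27, 18, 38, 7, N, 9, 30, 11, 29, 19, L.

Steps: 19, 40, 1, 31, 36, 33, 14, 24, 37, 32, 4, 27, 28, 23, 50, 10, 15, 48, 29, 26, 25, 30, 44, 20, 22, 35, 17, 21, 34, 18, 43, 39.

**$n=59$, $c=35$.**

Route: F, 58, 29, 19, 56, 22, 55, 25, 53, 30, 21, 31, 54, 26, 27, 24, 28, 23, 57, 33, 20, 34, 17, 32, 18, Q, P, 41, M, 45, 4, 42, 7, N, 9, 50, 11, 38, L.

Steps: 43, 30, 49, 37, 25, 33, 29, 28, 36, 50, 10, 23, 31, 1, 56, 4, 54, 34, 35, 46, 14, 42, 15, 45, 17, 22, 40, 21, 32, 18, 38, 24, 39, 19, 41, 20, 27, 26.

**Proof of Theorem 1 and Corollary 2.** Section 4 and the lists above give a good route for every order in Theorem 1, and Proposition 6 turns each route into a row-complete Latin square. These orders include all primes $p\ge37$. Composite orders are covered by Theorem A, and orders 1 and 2 are trivial. ∎

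## References

1. D. S. Archdeacon, J. H. Dinitz, D. R. Stinson and T. W. Tillson, Some new row-complete Latin squares, *J. Combin. Theory Ser. A* 29 (1980), 395–398.
2. R. J. Friedlander, B. Gordon and M. D. Miller, On a group sequencing problem of Ringel, *Congr. Numer.* 21 (1978), 307–321.
3. B. Gordon, Sequences in groups with distinct partial products, *Pacific J. Math.* 11 (1961), 1309–1313.
4. J. Higham, Row-complete Latin squares of every composite order exist, *J. Combin. Des.* 6 (1998), 63–77.
5. M. A. Ollis, Sequenceable groups and related topics, *Electron. J. Combin.*, Dynamic Survey DS10, version 3 (2025).
6. M. A. Ollis and C. R. Tripp, The spectrum of group-based complete Latin squares, arXiv:1812.05526.
7. X. Wang, T. Feng, H. Liu and W. Sun, Existence of strong starters in finite abelian groups, arXiv:2611.35827.
8. E. J. Williams, Experimental designs balanced for the estimation of residual effects of treatments, *Aust. J. Sci. Res. Ser. A* 2 (1949), 149–168.
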